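\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\mathscr H^{N-1}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dva}{\operatorname{div}^{\rm ap}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\img}{\mathrm{im}_{\rm G}}
\newcommand{\imt}{\mathrm{im}_{\rm T}}
\newcommand{\Jm}{J^{\rm m}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Asob}{\mathcal A^{\rm sob}}
\newcommand{\Acav}{\mathcal A^{\rm cav}}
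\newcommand{\Afrac}{\mathcal A^{\rm frac}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}

\title[The sharp range of existence for Eulerian-Lagrangian energies]{The sharp range of existence for Eulerian-Lagrangian energies with cavitation and fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variational models of Bresciani, Friedrich, and Mora-Corral, in which an elastic body that can cavitate or break carries a field defined on its deformed configuration. Let $\lambda_1$ be the cost per unit area of newly created surface and $\lambda_3$ that of jumps of the field. For Sobolev deformations, minimizers were known to exist when $\lambda_3\le\lambda_1$ and condition (INV) is imposed. We prove existence for $\lambda_3\le 2\lambda_1$, with or without (INV). The same result holds for fractured bodies, with no perimeter regularization and no charge on the jumps produced by self-contact. The constant $2$ is optimal. Above the threshold, the cavitation model relaxes to the one with $\lambda_3=2\lambda_1$, and there are frame-indifferent, isotropic, polyconvex energies without minimizers, both for cavitation and for fracture.
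\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Many models of active solids couple the deformation $y\colon\Omega\to\R^N$ of a body with a field $v$ that lives on the unknown deformed configuration $E=\img(y,\Omega)$. The field may be a nematic director, a magnetization, or a phase indicator. Bresciani, Friedrich, and Mora-Corral \cite{BFM} gave the first existence theory for such models in which the body may open cavities and cracks. They measure the new surface by the functional $\cS$ of Henao and Mora-Corral \cite{HM10}.

Their main result for Sobolev deformations \cite[Theorems 1.1 and 4.2]{BFM} concerns the energy
\begin{equation}\label{eq:old}
\int_\Omega W(Dy,v\circ y)\,dx+\lambda_1\cS(y)+\int_E|\nabla v|^2\,d\xi+\lambda_3\haus\big(J_v\cap\imt(y,\Omega)\big),
\end{equation}
where $\imt(y,\Omega)$ is the topological image. It requires $y\in W^{1,p}$ with $p>N-1$, condition (INV), and $0<\lambda_3\le\lambda_1$. The last condition is described as essential in \cite[Remark 4.3(c)]{BFM}.

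For bounded $SBV$-deformations there is no topological image. In \cite[Theorems 1.3 and 4.9]{BFM}, the last term of \eqref{eq:old} is therefore replaced by $\lambda_2\per(E)+\lambda_3\haus(J_v)$ with $0<\lambda_3\le\lambda_2$, and the crack energy $\haus(J_y)$ is added. This penalizes the stretching of the outer boundary, and also the fictitious jumps that appear when distant parts of the body touch. The authors regard the latter feature as apparently unavoidable.

We remove these restrictions and find the exact range of coefficients. A genuine jump of $v$ can be recognized without degree theory, since the same material point lies on both of its sides. Accordingly, we define the \emph{material jump set}
\begin{equation}\label{eq:Jm}
\Jm(y,v):=\big\{\xi\in J_v:\ y^{-1}\text{ has an approximate limit at $\xi$, and this limit lies in }\Omega\big\}
\end{equation}
and, for fixed $\lambda_1>0$ and $\lambda_3\in(0,\infty]$, the energy
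\begin{equation}\label{eq:F}
\cF_{\lambda_3}(y,v):=\int_\Omega W(\nabla y,v\circ y)\,dx+\lambda_1\cS(y)+\haus(J_y)+\int_E|\nabla v|^2\,d\xi+\lambda_3\haus\big(\Jm(y,v)\big).
\end{equation}
We set $\infty\cdot0=0$, so that $\lambda_3=\infty$ forbids material jumps. For Sobolev maps satisfying (INV), the energies \eqref{eq:old} and \eqref{eq:F} coincide (Proposition~\ref{prop:same}).

The threshold $2\lambda_1$ has a simple meaning. A jump can be hidden inside a flat cavity, which has two faces. If this is done with many small cavities, the elastic cost is negligible.

\subsection{Literature on Eulerian-Lagrangian energies}
For purely elastic bodies we refer to \cite{BHM,Bre,GKMS}, to the recent paper \cite{DS}, and to the review in \cite[Subsection 1.2]{BFM}. We know of no result allowing for material failure that goes beyond \cite{BFM}.

Several ingredients of our proofs come from earlier work. The $SBV$-regularity of the inverse deformation and the description of $\cS$ by its jumps are due to Henao and Mora-Corral \cite{HM11}. Testing with vector fields on the graph of a map goes back, for $SBV$, to Ambrosio \cite{A95}. Collapsed voids are known to count twice in problems on a fixed domain; see Braides, Chambolle, and Solci \cite{BCS}. In that setting one may simply cut out a neighborhood of the jump set. Here every void has to be produced by an injective deformation of finite energy. We choose the cavitation points by the averaging device of Federer and Fleming \cite{FF}, and we finish with a Baire category argument of the kind used for differential inclusions.

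\subsection{Main results}
Let $N\ge2$, let $\Omega\subset\R^N$ be a bounded Lipschitz domain, and let $Z\subset\R^M$ be a Borel set. We take $p\geq N-1$ with $p>1$. The assumptions on the density are those of \cite{BFM}, extended to the endpoint $p=N-1$.
\begin{enumerate}[(W1)]
\item \textbf{Continuity:} $W\colon\R^{N\times N}_+\times Z\to[0,\infty]$ is continuous.
\item \textbf{Coercivity:} $W(F,z)\ge c|F|^p+\gamma(\det F)$, where $c>0$ and $\gamma\ge0$ is a Borel function with $\gamma(h)\to\infty$ as $h\to0^+$ and $\gamma(h)/h\to\infty$ as $h\to\infty$. If $p=N-1$, then $W(F,z)$ is also bounded below by a superlinear function of $|\cof F|$.
\item \textbf{Polyconvexity:} $W(F,z)$ is a continuous function of $z$ and of the minors of $F$, convex in the minors.
\end{enumerate}
For the relaxation result only, we need a matching upper bound.
\begin{enumerate}
\item[(W4)] \textbf{Growth:} $W(F,z)\le C(1+|F|^p+\gamma(\det F))$, and $\gamma(th)\le C(1+\gamma(h))$ for $\frac12\le t\le1$.
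\end{enumerate}

A \emph{state} is a pair $(y,v)$ with the regularity specified in Definition~\ref{def:state}. Fix a datum $d$, a Borel set $\Gamma\subset\partial\Omega$ with $\haus(\Gamma)>0$, and a measurable set $\Omega_D\subset\Omega$. Among the states with $v\in Z$ almost everywhere we consider the classes
\begin{align*}
\Asob&:=\{y\in W^{1,p}(\Omega;\R^N),\ y=d\text{ on }\Gamma\},\\
\Acav&:=\{(y,v)\in\Asob:\ y\text{ satisfies (INV)}\}\qquad(\text{only for }p>N-1),\\
\Afrac&:=\{y\in GSBV^p(\Omega;\R^N),\ y=d\text{ a.e. in }\Omega_D\}.
\end{align*}
In $\Afrac$ we add to the energy a term $\int_\Omega g(y)\,dx$, where $g\colon\R^N\to[0,\infty]$ is lower semicontinuous and tends to $\infty$ at infinity, however slowly. The $L^\infty$-bound of \cite{BFM} corresponds to $g=0$ in a closed ball and $g=\infty$ outside.

\begin{theorem}[Existence]\label{thm:ex}
Assume {\rm(W1)--(W3)}, let $Z$ be compact, and let $0<\lambda_3\le2\lambda_1$. In each of the classes $\Asob$, $\Acav$, and $\Afrac$, the energy attains its infimum whenever the latter is finite. If $p\ge N$, the claim for $\Asob$ and $\Acav$ holds for all $\lambda_3\in(0,\infty]$.
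\end{theorem}

The underlying compactness result, Theorem~\ref{thm:lsc}, also covers unbounded sets $Z$. The next theorem describes the remaining range for the model \eqref{eq:old}. We say that states converge if the pairs $(y,v\circ y)$ converge in measure in $\Omega$.

\begin{theorem}[Relaxation]\label{thm:rel}
Let $N-1<p<N$, assume {\rm(W1)--(W4)}, and let $Z$ be compact. For every $\lambda_3\in(2\lambda_1,\infty]$, the lower semicontinuous envelope of $\cF_{\lambda_3}$ on $\Acav$ is $\cF_{2\lambda_1}$. In particular, if the infimum is finite, the minimizers of $\cF_{\lambda_3}$ are exactly the minimizers of $\cF_{2\lambda_1}$ with $\haus(\Jm)=0$.
\end{theorem}

\begin{theorem}[Nonexistence]\label{thm:non}
Let $N\ge2$, $p>N-1$, and $\lambda_1>0$. There are a spherical shell $\Omega$, a bi-Lipschitz datum $d$, and a finite, frame-indifferent, isotropic density $W$ satisfying {\rm(W1)--(W4)} with $Z=\{1,2\}$, such that for every $\lambda_3\in(2\lambda_1,\infty]$ the infimum of the energy is finite and is not attained:
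\begin{enumerate}[(i)]
\item in $\Asob$ and in $\Acav$ with $\Gamma=\partial\Omega$, provided $p<N$;
\item in $\Afrac$, where $\Omega_D$ is a collar of $\partial\Omega$ and $g$ encodes an $L^\infty$-bound.
\end{enumerate}
\end{theorem}

Thus, for every $N\ge 2$, every $p>N-1$, and each of the three classes, the range of $\lambda_3$ in Theorem~\ref{thm:ex} cannot be enlarged. One restriction remains. We do not know whether the term $\int_\Omega g(y)\,dx$ can be dropped altogether in $\Afrac$; compare \cite[Remark 4.10(g)]{BFM}.

\subsection{Structure of the paper}
Section~\ref{sec:pre} lists the known results that we use. Section~\ref{sec:rep} represents the surface terms through a single $SBV$-map on $\R^N$. Theorem~\ref{thm:ex} is proved in Section~\ref{sec:lsc}, and Theorems~\ref{thm:rel} and~\ref{thm:non} in Section~\ref{sec:above}. Section~\ref{sec:app} discusses applications, and the Appendix describes the maps that open cavities.

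\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $|A|$ for the Lebesgue measure of $A$, and $A\simeq B$ if $\haus(A\triangle B)=0$. The operator norm of a matrix is $\|F\|$. The symbol $\nabla$ denotes the approximate gradient and $\dva$ its trace. For $BV$-functions we follow \cite{AFP}. Results of \cite{BFM} are numbered as in the arXiv version.

For $v\colon E\to\R^M$, the set $J_v$ consists of the points of density one for $E$ at which $v$ has distinct one-sided approximate limits in $\R^M\cup\{\infty\}$. The map
\[
\beta(z):=\frac{(1,z)}{1+|z|^2},\qquad\beta(\infty):=0,
\]
embeds $\R^M\cup\{\infty\}$ into the closed unit ball of $\R^{M+1}$ and has bounded gradient.

\subsection{Approximately differentiable maps}
Let $\cY(\Omega)$ be the class of maps $y\colon\Omega\to\R^N$ that are a.e.\ approximately differentiable and a.e.\ injective, with $\det\nabla y>0$ a.e.\ and with $\det\nabla y$ and $\cof\nabla y$ integrable. Such a map is injective on a set of full measure whose image is the geometric image $E=\img(y,\Omega)$. Its inverse $u:=y^{-1}\colon E\to\Omega$ satisfies $\nabla u=(\nabla y)^{-1}\circ u$, and
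\begin{equation}\label{eq:cov}
\int_E\psi\,d\xi=\int_\Omega(\psi\circ y)\det\nabla y\,dx,\qquad\int_{A\cap E}|\nabla u|\,d\xi=\int_{u(A\cap E)}|\cof\nabla y|\,dx
\end{equation}
for measurable $\psi\ge0$ and $A\subset\R^N$; see \cite[Lemma 2.7, Corollary 2.9]{BFM}. The letters $E,u$ always refer to $y$, and $E_n,u_n$ to $y_n$.

The surface energy $\cS(y)$ is the supremum, over $\eta\in C^\infty_c(\Omega\times\R^N;\R^N)$ with $|\eta|\le1$, of
\begin{equation}\label{eq:S}
\int_\Omega\big[\cof\nabla y\cdot D_x\eta(x,y)+\dv_\xi\eta(x,y)\det\nabla y\big]dx=\int_E\dva\big[\eta(u(\xi),\xi)\big]d\xi .
\end{equation}
The equality follows from \eqref{eq:cov}.

\begin{theorem}[{\cite{HM10}, \cite[Theorem 2.14]{BFM}}]\label{thm:HM}
Let $y_n\in\cY(\Omega)$ converge a.e.\ to an a.e.\ approximately differentiable map $y$. Suppose that $\cof\nabla y_n\wk\cof\nabla y$ and $\det\nabla y_n\wk h$ in $L^1$, with $h>0$ a.e., and that $\sup_n\cS(y_n)<\infty$. Then $y\in\cY(\Omega)$, $h=\det\nabla y$, and $\cS(y)\le\liminf_n\cS(y_n)$.
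\end{theorem}

\subsection{Sobolev maps}
Let $p>N-1$ and $y\in W^{1,p}(\Omega;\R^N)$. If the precise representative of $y$ is continuous on the boundary of $G\subset\subset\Omega$, then $\imt(y,G)$ is the open set where its degree on $G$ is nonzero. Condition (INV) requires the following for every center and almost every radius of a ball $B\subset\subset\Omega$: the map $y$ sends a.e.\ point of $B$ into $\imt(y,B)$ and a.e.\ point of $\Omega\setminus B$ outside it. This condition is closed under weak convergence in $W^{1,p}$ \cite[Lemma 3.3]{MS}.

\begin{theorem}[Topological image]\label{thm:top}
Let $y\in W^{1,p}(\Omega;\R^N)\cap\cY(\Omega)$ satisfy {\rm(INV)}, with $p>N-1$, and put $O:=\imt(y,\Omega)$.
\begin{enumerate}[(i)]
\item There is an exhaustion $\Omega_l\subset\subset\Omega_{l+1}$ of $\Omega$ such that the bounded open sets $O_l:=\imt(y,\Omega_l)$ increase to $O$, one has $y^{-1}(O_l)=\Omega_l$ up to null sets, and $\haus(\partial O_l\cap\partial O_{l+1})=0$.
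\item If $\cS(y)<\infty$, then $\cS(y)=\per(E;O)$.
\end{enumerate}
\end{theorem}

For (i) see \cite[Lemmas 2.26 and 2.27, Proposition 2.29 and its proof, Remark 2.36(d)]{BFM}. Claim (ii) comes from \cite{HM12}; see \cite[Theorem 2.39(i),(v) and Lemma 2.34]{BFM}.

\subsection{Maps of bounded variation}
\begin{theorem}[Compactness]\label{thm:amb}
\begin{enumerate}[(i)]
\item Let $U_n\in SBV(\R^N;\R^k)$ be bounded in $L^1\cap L^\infty$. Suppose that $\nabla U_n$ is bounded in $L^1$ and equi-integrable, and that $\sup_n\haus(J_{U_n})<\infty$. Then a subsequence converges a.e.\ to some $U\in SBV(\R^N;\R^k)$, with $\nabla U_n\wk\nabla U$ in $L^1_\loc$ and $\haus(J_U)\le\liminf_n\haus(J_{U_n})$.
\item Let $y_n\in GSBV^p(\Omega;\R^N)$ with $\int_\Omega(|\nabla y_n|^p+g(y_n))\,dx+\haus(J_{y_n})$ bounded. Then a subsequence converges a.e.\ to some $y\in GSBV^p(\Omega;\R^N)$, with $\nabla y_n\wk\nabla y$ in $L^p$ and $\haus(J_y)\le\liminf_n\haus(J_{y_n})$. The minors of order less than $p$ converge weakly in $L^1$ to those of $\nabla y$. If $p=N-1$, so do the cofactors, provided they are equi-integrable.
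\end{enumerate}
\end{theorem}

See \cite[Theorems 4.7, 4.8, and 4.36]{AFP}. The claim on the minors is \cite[Corollary 5.31]{AFP} and \cite[Lemma 2]{HM10} for $SBV$-maps. It extends to $GSBV^p$ by composing with smooth truncations, because the minors are equi-integrable and $\sup_n|\{|y_n|>R\}|\to0$ as $R\to\infty$.

Let $O$ be open and let $w\in L^2(O;\R^M)$ be a.e.\ approximately differentiable with $\nabla w\in L^2$. Then $w\in GSBV^2(O;\R^M)$ if and only if $\beta(w)\in SBV_\loc(O;\R^{M+1})$ and $\haus(J_{\beta(w)})<\infty$. In this case the traces of $w$ are finite $\haus$-a.e. This is immediate for bounded $w$ and follows by slicing in general. We use it only to compare our classes with those of \cite{BFM}.

\subsection{A lower semicontinuity result}
\begin{theorem}[{\cite[Theorem 5.4]{BCO}, \cite[Theorem 2.48, Remark 2.49]{BFM}}]\label{thm:BCO}
Assume {\rm(W1)--(W3)}. Let $F_n,F\colon\Omega\to\R^{N\times N}_+$ and $w_n,w\colon\Omega\to Z$ be measurable. If all minors of $F_n$ converge weakly in $L^1$ to those of $F$ and $w_n\to w$ a.e., then $\int_\Omega W(F,w)\,dx\le\liminf_n\int_\Omega W(F_n,w_n)\,dx$.
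\end{theorem}

\section{Representation results}\label{sec:rep}

\subsection{Counting nonzero traces}
For a bounded map $U\in SBV(\R^N;\R^k)$ set
\[
\cT(U):=\int_{J_U}\big(\chi_{\{U^+\ne0\}}+\chi_{\{U^-\ne0\}}\big)\,d\haus .
\]
Note that $\haus(J_U)\le\cT(U)\le2\haus(J_U)$.

\begin{lemma}[Duality]\label{lem:dual}
We have
\begin{equation}\label{eq:dual}
\cT(U)=\sup\Big\{\int_{\R^N}\dva\big[\eta(\xi,U(\xi))\big]d\xi:\ \eta\in C^\infty_c\big(\R^N\times(\R^k\setminus\{0\});\R^N\big),\ |\eta|\le1\Big\}.
\end{equation}
In particular, $\cT$ is lower semicontinuous under the convergence in Theorem~{\rm\ref{thm:amb}(i)}.
\end{lemma}

\begin{proof}
By the chain rule, $\eta(\cdot,U)$ is an $SBV$-map with compact support. Its distributional divergence has zero total mass, so the integral in \eqref{eq:dual} equals
\begin{equation}\label{eq:jumpint}
\int_{J_U}\big(\eta(\xi,U^-)-\eta(\xi,U^+)\big)\cdot\nu_U\,d\haus .
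\end{equation}
This is at most $\cT(U)$, since $\eta(\xi,0)=0$.

Conversely, let $K\subset J_U$ be a compact set of finite measure on which $U^\pm$, $\nu_U$, and $\chi_{\{U^\pm\ne0\}}$ are continuous. The sets $G^\pm:=\{(\xi,U^\pm(\xi)):\xi\in K,\ U^\pm(\xi)\ne0\}$ are disjoint and compact. Hence, for $\varepsilon>0$, there is a test field $\eta$ with $\mp\eta\cdot\nu_U\ge1-\varepsilon$ on $G^\pm$. Multiply $\eta$ by cut-off functions of $\xi$ that converge pointwise to $\chi_K$. The integrands in \eqref{eq:jumpint} are dominated by $\mathrm{Lip}(\eta)|U^+-U^-|$. So the supremum is at least $1-\varepsilon$ times the contribution of $K$ to $\cT(U)$. By Lusin's theorem such sets $K$ exhaust $J_U$, and \eqref{eq:dual} follows.

Finally, each integral in \eqref{eq:dual} is affine in $\nabla U$, with bounded and compactly supported coefficients that depend continuously on $U$. It is therefore continuous under the stated convergence.
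\end{proof}

\subsection{States and their surface energy}
\begin{definition}[State]\label{def:state}
Let $y\in\cY(\Omega)$, and let $v\in L^2(E;\R^M)$ be a.e.\ approximately differentiable with $\nabla v\in L^2(E)$. The pair $(y,v)$ is a \emph{state} if $\cS(y)+\haus(\Jm(y,v))<\infty$ and
\[
\chi_E\,\varphi(u)\,\beta(v)\in SBV(\R^N;\R^{M+1})\qquad\text{for all }\varphi\in C^\infty_c(\Omega).
\]
\end{definition}

Fix $\rho\in C^\infty(\R^N;[0,1])$ with $\{\rho>0\}=\Omega$. To a pair $(y,v)$ we associate the bounded maps on $\R^N$
\[
P:=\chi_E\,\rho(u)\,(1,u),\qquad Q:=\chi_E\,\rho(u)\,\beta(v),\qquad U:=(P,Q).
\]
The first component $P_0$ of $P$ is positive exactly on $E$, and
\begin{equation}\label{eq:PQ}
|Q|\le P_0,\qquad|\nabla U|\le C\chi_E\,(|\nabla u|+|\nabla v|).
\end{equation}
The map $P$ has a nonzero approximate limit at $\xi$ if and only if $E$ has density one at $\xi$ and $u$ has an approximate limit there which belongs to $\Omega$.

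Taking quotients of components gives a smooth left inverse $H$ of $(x,z)\mapsto\rho(x)(1,x,\beta(z))$, defined on an open set that does not contain $0$. Thus $(u,v)=H(U)$ on $E$. In the same way, $u$ is a smooth function of $P$ on $E$.

\begin{proposition}[Representation of the surface terms]\label{prop:rep}
Let $y\in\cY(\Omega)$, and let $v\in L^2(E;\R^M)$ be a.e.\ approximately differentiable with $\nabla v\in L^2(E)$.
\begin{enumerate}[(i)]
\item $\cS(y)<\infty$ if and only if $P\in SBV$ and $\cT(P)<\infty$. In this case $\cS(y)=\cT(P)$.
\item $(y,v)$ is a state if and only if $U\in SBV$ and $\cT(U)<\infty$. In this case $J_U\simeq J_P\cup\Jm$, the union is disjoint, and
\begin{equation}\label{eq:key}
\cT(U)=\cS(y)+2\haus\big(\Jm(y,v)\big).
\end{equation}
\item For every state and every $\eta\in C^\infty_c(\Omega\times\R^M\times\R^N;\R^N)$ with $|\eta|\le1$, we have $\int_E\dva[\eta(u,v,\xi)]\,d\xi\le\cT(U)$.
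\end{enumerate}
\end{proposition}

\begin{remark}
Claim (i) is a version of the results of \cite{HM11}. We include a short proof because we need both implications. The factor $2$ in \eqref{eq:key} is the source of the threshold.
\end{remark}

\begin{proof}
Fix a smooth $\theta\colon\R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. If $\varphi\in C^\infty(\R^N)$ satisfies $|\varphi|\le C\rho$, then the functions $\varphi_k:=\theta(k\rho)\varphi\in C^\infty_c(\Omega)$ have uniformly bounded gradients. Near each point of $\Omega$ they equal $\varphi$ for large $k$.

(i) Let $\cS(y)<\infty$, let $\varphi$ be as above, and put $f:=\chi_E\varphi(u)$. Test \eqref{eq:S} with $\varphi_k(x)\zeta(\xi)$, where $\zeta\in C^\infty_c(\R^N;\R^N)$, and let $k\to\infty$. Since $\nabla u\in L^1(E)$, we obtain
\[
\Big|\int_{\R^N}(f\dv\zeta+\nabla f\cdot\zeta)\,d\xi\Big|\le\|\varphi\|_\infty\|\zeta\|_\infty\,\cS(y).
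\]
Hence $f\in BV(\R^N)$ and $|D^sf|(\R^N)\le\|\varphi\|_\infty\cS(y)$. Apply this bound to $\sin(j\varphi)$ and to $1-\cos(j\varphi)$ in place of $\varphi$. The chain rule and the inequality $|\cos|+|\sin|\ge1$ give $j|D^cf|(\R^N)\le3\cS(y)$ for all $j\in\mathbb N$. So $f\in SBV$, and in particular $P\in SBV$.

Now suppose only that $P\in SBV$. Composing a test field of \eqref{eq:dual} with $x\mapsto\rho(x)(1,x)$ yields a test field of \eqref{eq:S}. Every test field of \eqref{eq:S} arises in this way: compose it with the left inverse and multiply by a cut-off function. Corresponding integrals agree, so $\cS(y)=\cT(P)$.

(ii) Suppose that $U\in SBV$. Then $J_P\subset J_U$ up to an $\haus$-null set. By \eqref{eq:PQ}, a trace of $U$ vanishes if and only if the corresponding trace of $P$ does. At a point of $J_U\setminus J_P$, the map $P$ therefore has a nonzero approximate limit and $\beta(v)$ jumps. Conversely, every point of $\Jm$ is of this kind. Thus $J_U\setminus J_P=\Jm$, and both traces of $U$ are nonzero there. Together with (i), this gives \eqref{eq:key}. If $\cT(U)<\infty$, then $\chi_E\varphi(u)\beta(v)=\big(\chi_E(\varphi/\rho)(u)\big)Q$ is a product of bounded $SBV$-maps for every $\varphi\in C^\infty_c(\Omega)$. Hence $(y,v)$ is a state.

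Conversely, let $(y,v)$ be a state and put $Q_k:=\chi_E\,\theta(k\rho(u))\rho(u)\beta(v)\in SBV$. At a jump point of $Q_k$ where $P$ has an approximate limit, this limit is nonzero and $\beta(v)$ jumps. So $J_{Q_k}\subset J_P\cup\Jm$ up to a null set. The gradients $\nabla Q_k$ are dominated as in \eqref{eq:PQ}. Theorem~\ref{thm:amb}(i) shows that $Q=\lim_kQ_k\in SBV$, and $\cT(U)<\infty$ by \eqref{eq:key}.

(iii) Compose $\eta$ with $H$, multiply by a cut-off function, and use \eqref{eq:dual}.
\end{proof}

\subsection{Comparison with the topological image}
The next result shows that our problem on $\Acav$ is exactly the one in \cite[Theorem 4.2]{BFM}.

\begin{proposition}[Material jumps under (INV)]\label{prop:same}
Let $y$ and $O$ be as in Theorem~{\rm\ref{thm:top}}, with $\cS(y)<\infty$, and let $v$ be as in Proposition~{\rm\ref{prop:rep}}. Then
\[
J_P\simeq\partial^*E\cap O,\qquad\Jm(y,v)\simeq J_v\cap O .
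\]
Moreover, $(y,v)$ is a state if and only if the extension $\tilde v$ of $v$ to $O$ by zero belongs to $GSBV^2(O;\R^M)$.
\end{proposition}

\begin{proof}
On $E\cap O_l$ we have $u\in\Omega_l$ a.e., so $P_0\ge c_l>0$ there. Hence $P$ jumps at $\haus$-a.e.\ point of $\partial^*E\cap O$. Since $\haus(J_P)\le\cT(P)=\per(E;O)$, we obtain $J_P\simeq\partial^*E\cap O$. Consequently $P$ has a nonzero approximate limit at $\haus$-a.e.\ point of $J_v\cap O$, and such a point belongs to $\Jm$.

Conversely, at $\xi\in\Jm$ the approximate limit of $u$ lies in some $\Omega_l$, whence $\xi\in\overline{O_l}$. The compact set $\Sigma_l:=\overline{O_l}\setminus O$ is contained in $\partial O_l\cap\partial O_{l+1}$, so it is $\haus$-null. This proves $\Jm\simeq J_v\cap O$.

If $(y,v)$ is a state, then $\chi_E\beta(v)=Q/\max\{P_0,c_l\}$ on $O_l$. Therefore $\beta(\tilde v)\in SBV_\loc(O)$, with jump set essentially contained in $J_U$, and $\tilde v\in GSBV^2$.

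Conversely, let $\tilde v\in GSBV^2$ and $\varphi\in C^\infty_c(\Omega_l)$. The map $\chi_E\varphi(u)\beta(v)$ is a product of bounded $SBV_\loc$-maps in $O$ and vanishes outside $\overline{O_l}$. It is thus bounded and in $SBV_\loc(\R^N\setminus\Sigma_l)$, with finite total variation. Compact $\haus$-null sets are removable for such maps, so it belongs to $SBV(\R^N)$. Finally, $\haus(\Jm)\le\haus(J_{\tilde v})<\infty$.
\end{proof}

\section{Coercivity and lower semicontinuity of Eulerian-Lagrangian energies}\label{sec:lsc}

\begin{theorem}[Coercivity and lower semicontinuity]\label{thm:lsc}
Assume {\rm(W1)--(W3)} and let $\lambda_3\in(0,\infty]$. Let $(y_n,v_n)$ be states with $y_n\in GSBV^p(\Omega;\R^N)$, $v_n\in Z$ a.e., and
\[
\sup_n\Big\{\cF_{\lambda_3}(y_n,v_n)+\|v_n\|_{L^2(E_n)}+\int_\Omega g(y_n)\,dx\Big\}<\infty .
\]
Then there are a subsequence and a state $(y,v)$, with $y\in GSBV^p(\Omega;\R^N)$, such that:
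\begin{enumerate}[(i)]
\item $y_n\to y$ a.e., $\nabla y_n\wk\nabla y$ in $L^p$, and all minors of $\nabla y_n$ converge weakly in $L^1$ to those of $\nabla y$;
\item $\chi_{E_n}\to\chi_E$ and $\chi_{E_n}v_n\to\chi_Ev$ a.e.\ and in $L^1(\R^N)$;
\item $\chi_{E_n}v_n\wk\chi_Ev$ and $\chi_{E_n}\nabla v_n\wk\chi_E\nabla v$ in $L^2(\R^N)$;
\item $v_n\circ y_n\to v\circ y$ a.e.\ in $\Omega$;
\item $\haus(J_y)$, $\cS(y)$, and $\cS(y)+2\haus(\Jm(y,v))$ do not exceed the lower limits of the corresponding quantities along the subsequence.
\end{enumerate}
If $\lambda_3\le2\lambda_1$ and $v\in Z$ a.e., which is automatic for closed $Z$, then $\cF_{\lambda_3}(y,v)\le\liminf_n\cF_{\lambda_3}(y_n,v_n)$.
\end{theorem}

\begin{remark}
In contrast with \cite{BFM}, the sequence $(v_n\circ y_n)_n$ need not be equi-integrable. When it is, (iv) improves to convergence in $L^1$ by Vitali's theorem.
\end{remark}

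\begin{proof}
We pass to subsequences without relabeling.

\textbf{Step 1 (Compactness of deformations).} By (W2), the sequences $\cof\nabla y_n$ and $\det\nabla y_n$ are bounded in $L^1$ and equi-integrable. Theorem~\ref{thm:amb}(ii) provides the limit $y$, the convergence of the minors of order at most $N-1$, and the inequality for $\haus(J_y)$.

Let $h\geq0$ be the weak limit of $\det\nabla y_n$. On $\{h=0\}$ the determinants tend to zero in $L^1$. This set is therefore null, by Fatou's lemma and the blow-up of $\gamma$ at zero. Theorem~\ref{thm:HM} now gives $y\in\cY(\Omega)$, claim (i), and the inequality for $\cS$.

\textbf{Step 2 (Compactness of the maps $U_n$).} For measurable $A\subset\R^N$ and $\delta>0$, formula \eqref{eq:cov} yields
\[
|u_n(A\cap E_n)|\le|\{\det\nabla y_n<\delta\}|+|A|/\delta .
\]
By (W2), the first term tends to zero with $\delta$, uniformly in $n$. Hence there is a nondecreasing function $\varpi$ with $\varpi(0^+)=0$ such that
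\begin{equation}\label{eq:unifN}
|u_n(A\cap E_n)|\le\varpi(|A|)\qquad\text{for all $n$ and $A$.}
\end{equation}
We may assume that the same bound holds for $u$.

By \eqref{eq:cov} and \eqref{eq:unifN}, the sequence $\chi_{E_n}\nabla u_n$ is bounded in $L^1$ and equi-integrable. The measures $|E_n|$ are bounded, so \eqref{eq:PQ} shows that the same is true of $\nabla U_n$. Moreover, $\cT(U_n)$ is bounded by \eqref{eq:key}. By Theorem~\ref{thm:amb}(i) and Lemma~\ref{lem:dual}, there is $\bar U=(\bar P,\bar Q)\in SBV$ with
\begin{equation}\label{eq:Uconv}
U_n\to\bar U\ \text{a.e.},\qquad\nabla U_n\wk\nabla\bar U\ \text{in }L^1_\loc,\qquad\cT(\bar U)\le\liminf_n\cT(U_n).
\end{equation}

\textbf{Step 3 (Compactness of Eulerian maps).} For $\zeta\in C_c(\R^N)$, claim (i) gives
\[
\int_{\R^N}P_n\zeta\,d\xi=\int_\Omega\rho(x)(1,x)\,\zeta(y_n)\det\nabla y_n\,dx\ \longrightarrow\ \int_\Omega\rho(x)(1,x)\,\zeta(y)\det\nabla y\,dx=\int_{\R^N}P\zeta\,d\xi .
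\]
Thus $\bar P=P$, and $\bar Q=0$ outside $E$ by \eqref{eq:PQ}. Since $P_0>0$ on $E$, almost every point of $E$ lies in $E_n$ for large $n$. As $|E_n|\to|E|$, it follows that $\chi_{E_n}\to\chi_E$ in $L^1$, and a.e.\ for a subsequence.

On $E$ we have $\beta(v_n)\to\bar Q/P_0$ a.e., while $\liminf_n|v_n|<\infty$ a.e.\ by Fatou's lemma. So $v_n$ converges a.e.\ in $E$ to some $v\in L^2(E;\R^M)$, and $\bar U$ is the map $U$ associated with $(y,v)$. The $L^2$-bound and $|E_n\setminus E|\to0$ give (ii) and the first part of (iii).

The map $v$ is a.e.\ approximately differentiable, because $(u,v)=H(U)$ on $E$. By Egorov's theorem, $E$ is exhausted by bounded sets $A$ on which $U_n\to U$ uniformly and on which $U$ takes values in a compact subset of the domain of $H$. For large $n$, we have $A\subset E_n$ and
\[
\nabla(u_n,v_n)=DH(U_n)\nabla U_n\wk DH(U)\nabla U=\nabla(u,v)\qquad\text{in }L^1(A).
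\]
Since $\chi_{E_n}\nabla v_n$ is bounded in $L^2$ and $|E_n\setminus E|\to0$, the second part of (iii) follows. By Proposition~\ref{prop:rep}(ii) and \eqref{eq:Uconv}, the pair $(y,v)$ is a state and (v) holds.

To prove (iv), fix $\delta>0$ and a continuous map $f$ on $\R^N$ that equals $\chi_Ev$ outside a set of measure less than $\delta$. For large $n$ we have $|\{|\chi_{E_n}v_n-f|>\delta\}|<2\delta$. By \eqref{eq:unifN}, $|v_n\circ y_n-f\circ y_n|\le\delta$ outside a set of measure at most $\varpi(2\delta)$. Likewise $v\circ y=f\circ y$ outside a set of measure at most $\varpi(\delta)$. Since $f\circ y_n\to f\circ y$ a.e., we obtain convergence in measure, and (iv) for a subsequence.

\textbf{Step 4 (Lower semicontinuity).} The two bulk terms are lower semicontinuous by Theorem~\ref{thm:BCO} and (iii). For the surface terms we use (v) and the identity
\[
\lambda_1\cS+\lambda_3\haus(\Jm)=\Big(\lambda_1-\frac{\lambda_3}2\Big)\cS+\frac{\lambda_3}2\big(\cS+2\haus(\Jm)\big),
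\]
whose coefficients are nonnegative for $\lambda_3\le2\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Take a minimizing sequence. As $Z$ is compact and $|E_n|$ is bounded, so is $\|v_n\|_{L^2(E_n)}$. In $\Afrac$ we apply Theorem~\ref{thm:lsc} directly. The condition on $\Omega_D$ is preserved, and the term with $g$ is lower semicontinuous by Fatou's lemma.

In the Sobolev classes, $y_n$ is bounded in $W^{1,p}$ by the Poincar\'e inequality, and we apply Theorem~\ref{thm:lsc} with $g(\xi)=|\xi|^p$. The trace on $\Gamma$ and condition (INV) pass to the weak limit.

If $p\ge N$, then \eqref{eq:S} vanishes for every $y\in W^{1,p}$, by Piola's identity and smooth approximation. So $\cS=0$, and (v) shows that $\haus(\Jm)$ is lower semicontinuous by itself. This covers all $\lambda_3\in(0,\infty]$.
\end{proof}

The same method gives the optimal range for the regularized fracture model of \cite{BFM}.

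\begin{proposition}[The model with perimeter]\label{prop:per}
In \cite[Theorem 4.9]{BFM}, the condition $\lambda_3\le\lambda_2$ can be replaced by $\lambda_3\le2\lambda_2$. For $\lambda_3>2\lambda_2$, lower semicontinuity fails in general.
\end{proposition}

\begin{proof}
In that setting $V_n:=\chi_{E_n}(1,\beta(v_n))\in SBV$ and $\cT(V_n)=\per(E_n)+2\haus(J_{v_n})$. Multiplying $V_n$ by $\chi_{E_n}\varphi(u_n)$ and using $\Jm\subset J_{v_n}$, we see that $(y_n,v_n)$ are states to which Theorem~\ref{thm:lsc} applies. By Theorem~\ref{thm:amb}(i) and Lemma~\ref{lem:dual}, the limit $V=\chi_E(1,\beta(v))$ belongs to $SBV$ and $\cT(V)\le\liminf_n\cT(V_n)$. We conclude by writing
\[
\lambda_2\per(E)+\lambda_3\haus(J_v)=\Big(\lambda_2-\frac{\lambda_3}2\Big)\per(E)+\frac{\lambda_3}2\cT(V).
\]
In \cite[Example 4.4]{BFM}, two ends of a strip come into contact along a segment $\Sigma$. In the limit, the perimeter drops by $2\mathscr H^1(\Sigma)$ and the jump set gains $\mathscr H^1(\Sigma)$. For finite $W$ the other terms converge, which proves the second claim.
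\end{proof}

\section{Relaxation and nonexistence above the threshold}\label{sec:above}

\subsection{Relaxation}
\begin{lemma}[Replacing jumps by cavities]\label{lem:open}
Under the assumptions of Theorem~{\rm\ref{thm:rel}}, let $(y,v)\in\Acav$ satisfy $\cF_{2\lambda_1}(y,v)<\infty$, and let $\varepsilon>0$. Then there is $(y',v')\in\Acav$ such that $(y',v'\circ y')=(y,v\circ y)$ outside a set of measure less than $\varepsilon$, and
\[
\haus\big(\Jm(y',v')\big)<\varepsilon,\qquad\cF_{2\lambda_1}(y',v')\le\cF_{2\lambda_1}(y,v)+\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix small parameters $\delta,\tau>0$. Below, $C$ is independent of $\delta$ and $\tau$, and $C_\delta$ is independent of $\tau$. Let $O=\imt(y,\Omega)$ and $J:=\Jm(y,v)\cap O\simeq\Jm(y,v)$.

\textbf{Step 1 (Covering).} The finite Borel measure
\[
\mu(A):=\int_{y^{-1}(A)}\big(1+|Dy|^p+\gamma(\det Dy)\big)dx+\haus(J_P\cap A)
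\]
vanishes on $J$, because $J$ is Lebesgue-null and disjoint from $J_P$. Choose an open set $A$ with $J\subset A\subset O$ and $\mu(A)<\tau$.

The set $J\subset J_U$ is countably rectifiable and has finite measure. At $\haus$-a.e.\ point it therefore has density one and an approximate tangent plane. By the Vitali--Besicovitch theorem, there are finitely many disjoint closed balls $B_i\subset A$, with centers $\xi_i$ and radii $r_i$, and unit normals $\nu_i$, such that
\begin{equation}\label{eq:cover}
\haus\Big(J\setminus\bigcup_iT_i\Big)\le C\delta,\qquad\sum_i\omega_{N-1}r_i^{N-1}\le\haus(J)+C\delta .
\end{equation}
Here $\omega_{N-1}$ is the measure of the unit ball of $\R^{N-1}$, and
\[
T_i:=\xi_i+L_i(1-3\delta,\delta/2),\qquad L_i(s,t):=\{\zeta:\ |\zeta-(\zeta\cdot\nu_i)\nu_i|\le sr_i,\ |\zeta\cdot\nu_i|\le tr_i\}.
\]

\textbf{Step 2 (Choice of the cavities).} Since $p<N$, the average of $(r_i/|\xi-b|)^p$ over $b\in B(\xi_i,\delta r_i/2)$ is at most $C_\delta$ for every $\xi$. By Fubini's theorem, this ball contains a point $b_i$ with
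\begin{equation}\label{eq:avg}
\int_{B_i}\Big(\frac{r_i}{|\xi-b_i|}\Big)^pd\mu\le C_\delta\,\mu(B_i).
\end{equation}
Put $K_0^i:=b_i+L_i(1-2\delta,\delta)$ and $K_1^i:=\overline B(b_i,(1-\delta)r_i)$. Each of the sets $T_i,K_0^i,K_1^i,B_i$ lies in the interior of the next one, and
\begin{equation}\label{eq:faces}
\sum_i\haus(\partial K_0^i)\le2\haus(J)+C\delta .
\end{equation}
In each $B_i$, let $\Phi$ be the map of Lemma~\ref{lem:radial} for the pair $(K_0^i,K_1^i)$, with center $b_i$ and $\vartheta=0$. Elsewhere let $\Phi$ be the identity. Then $\Phi$ is a locally bi-Lipschitz bijection from $\R^N\setminus\bigcup_i\{b_i\}$ onto $\R^N\setminus\bigcup_iK_0^i$, and
\begin{equation}\label{eq:Phi}
|D\Phi(\xi)|\le\frac{C_\delta\,r_i}{|\xi-b_i|},\qquad\frac1{C_\delta}\le\det D\Phi\le1\qquad\text{in }B_i .
\end{equation}
Define $y':=\Phi\circ y$, and denote by primes the objects associated with it.

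\textbf{Step 3 (Admissibility of the deformation).} Let $\Phi^k$ be the bi-Lipschitz approximations given by Lemma~\ref{lem:radial}(ii). The maps $\Phi^k\circ y$ belong to $W^{1,p}$. The chain rule holds for them, since preimages of null sets under $y$ are null \cite[Lemma A.11]{BFM}. By the product formula for the degree, $\imt(\Phi^k\circ y,B)=\Phi^k(\imt(y,B))$ for the balls $B$ in the definition of (INV). So they satisfy (INV).

By \eqref{eq:avg} and dominated convergence, $\Phi^k\circ y\to y'$ in $W^{1,p}$. Hence $y'\in W^{1,p}\cap\cY(\Omega)$ satisfies (INV), and $Dy'=D\Phi(y)Dy$. The compact set $\bigcup_iB_i$ lies in some $O_l$. Therefore $y'=y$ a.e.\ outside $\Omega_l$, and the trace is unchanged.

We have $P'=P\circ\Phi^{-1}$ outside $\bigcup_iK^i_0$ and $P'=0$ inside. In the open set $\R^N\setminus\bigcup_iK^i_0$, the map $P'$ is bounded and locally in $SBV$. Its jump set there is essentially $\Phi(J_P)$, and $\nabla P'\in L^1$ by \eqref{eq:cov}. As $N-1<p$ and $r_i/|\xi-b_i|\ge1/2$ in $B_i$, the bounds \eqref{eq:avg} and \eqref{eq:Phi} give
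\[
\haus\big(\Phi(J_P\cap B_i)\big)\le C_\delta\int_{J_P\cap B_i}\Big(\frac{r_i}{|\xi-b_i|}\Big)^{N-1}d\haus\le C_\delta\,\mu(B_i).
\]
The sets $K^i_0$ have Lipschitz boundary, so $P'\in SBV(\R^N)$. On $\partial K_0^i$ the inner trace of $P'$ is zero. By Proposition~\ref{prop:rep}(i) and \eqref{eq:faces},
\begin{equation}\label{eq:Sprime}
\cS(y')\le\cS(y)+2\haus(J)+C\delta+C_\delta\tau .
\end{equation}

\textbf{Step 4 (The Eulerian map and the energy).} Let $\bar v$ be the extension of $v$ to $O$ by a constant in $Z$. By Proposition~\ref{prop:same}, $\bar v\in SBV_\loc(O)$ and $J_{\bar v}\cap O\subset J\cup J_P$ up to a null set. Since $E'\subset O$ up to a null set, we can define $v':=\bar v|_{E'}$. Clearly $\int_{E'}|\nabla v'|^2\le\int_E|\nabla v|^2$.

We have $Q'=P_0'\,\beta(\bar v)$ in $O$ and $Q'=Q$ outside $\bigcup_iB_i$. Thus $U'\in SBV$ has a jump set of finite measure, and $(y',v')$ is a state. Outside the balls the material jump set has not changed. In $B_i$ it is contained in $J_{\bar v}\setminus T_i$, because $T_i$ lies in the interior of a cavity. By \eqref{eq:cover},
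\begin{equation}\label{eq:Jprime}
\haus\big(\Jm(y',v')\big)\le C\delta+\tau .
\end{equation}
The pair $(y,v\circ y)$ is modified only on $y^{-1}(\bigcup_iB_i)$, a set of measure less than $\tau$. By (W4), \eqref{eq:Phi}, and \eqref{eq:avg}, the new elastic energy of this set is at most $C_\delta\tau$. Together with \eqref{eq:Sprime} and \eqref{eq:Jprime}, this yields
\[
\cF_{2\lambda_1}(y',v')\le\cF_{2\lambda_1}(y,v)+C\delta+C_\delta\tau .
\]
It remains to choose first $\delta$ and then $\tau$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Metrize the convergence of states. By Theorem~\ref{thm:lsc} and the proof of Theorem~\ref{thm:ex}, the sublevel sets of $\cF_{2\lambda_1}$ in $\Acav$ are compact. On each of them, $\cS$ and $\cS+2\haus(\Jm)$ are lower semicontinuous. In particular, $\cF_{2\lambda_1}\le\cF_{\lambda_3}$ is a lower bound for the envelope.

Let $q\in\Acav$ and $\cF_{2\lambda_1}(q)<R<\infty$. Let $\mathcal X$ be the closure of $\{\cF_{2\lambda_1}<R\}$, which is a compact metric space. By Baire's theorem, the common continuity points of the restrictions of $\cS$ and $\cS+2\haus(\Jm)$ to $\mathcal X$ are dense in $\mathcal X$. At such a point $\haus(\Jm)$ is continuous as well.

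By Lemma~\ref{lem:open}, every point of $\mathcal X$ is a limit of points of $\mathcal X$ along which $\haus(\Jm)\to0$. Hence $\haus(\Jm)=0$ at every common continuity point, and there $\cF_{\lambda_3}=\cF_{2\lambda_1}\le R$. These points accumulate at $q$, so the envelope at $q$ is at most $R$. Letting $R\downarrow\cF_{2\lambda_1}(q)$ identifies the envelope.

In particular $\inf\cF_{\lambda_3}=\min\cF_{2\lambda_1}$. The last claim follows, since $\cF_{\lambda_3}>\cF_{2\lambda_1}$ at every state of finite energy with $\haus(\Jm)>0$.
\end{proof}

\subsection{Nonexistence}
Cavities opened at points of $\partial\Omega$ are not seen by $\cS$. We therefore look for an example whose interface stays away from the boundary.

Let $\Omega:=\{3<|x|<5\}$ and $Z:=\{1,2\}$. Define $d(x):=f(|x|)x/|x|$ on $\R^N$, where
\[
f(r):=\tfrac23r\ \text{ on }[0,3],\qquad f(r):=2r-4\ \text{ on }[3,4],\qquad f(r):=r\ \text{ on }[4,\infty).
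\]
Let $z_*:=2$ on $\{|\xi|<4\}$ and $z_*:=1$ elsewhere, so that $z_*\circ d=z_*$. With $c_N:=\frac12(3/4)^{N-1}$, set
\begin{gather*}
W(F,z):=c_Nz+W_0(F,z),\qquad W_0(F,z):=(\|F\|-z)_++(\|F\|-z)_+^p+\gamma(\det F),\\
\gamma(h):=\big(-\log(2^Nh)\big)_++(h-2^N)_+^2 .
\end{gather*}
This density is frame-indifferent and isotropic, it satisfies (W1)--(W4), and $W_0(Dd,z_*)=0$ in $\Omega$. Moreover,
\begin{equation}\label{eq:W0}
|F|+|\cof F|+\det F\le C(1+W_0(F,z)),\qquad\det F\le z^N+CW_0(F,z).
\end{equation}
For the second bound, use $\det F\le\|F\|^N$ if $\|F\|\le3$, and $W_0\ge1$ otherwise.

We take $\Gamma:=\partial\Omega$ and $\Omega_D:=\{x\in\Omega:||x|-4|>3/4\}$, and we let $g=0$ on $\{|\xi|\le5\}$ and $g=\infty$ elsewhere. Write $I_0:=\int_\Omega W(Dd,z_*)\,dx$ and $A_0:=\haus(\{|\xi|=4\})$. The state $(d,z_*)$ belongs to all three classes, and $\cF_{\lambda_3}(d,z_*)=I_0+\lambda_3A_0$.

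\begin{lemma}[Uniqueness at the threshold]\label{lem:cal}
If $\lambda_1$ is sufficiently small, then $(d,z_*)$ is the only minimizer of $\cF_{2\lambda_1}$ in $\Asob$ and in $\Afrac$.
\end{lemma}

\begin{proof}
Let $(y,v)$ have finite energy in either class. Then $y\in SBV$ has trace $d$ on $\partial\Omega$, and $|D^jy|(\Omega)\le10\,\haus(J_y)$. Since $Z$ is finite, $\nabla v=0$. Put $w:=v\circ y$ and $E_z:=\{v=z\}$, and let
\[
G:=d(\Omega)=\{2<|\xi|<5\},\qquad G_1:=\{4<|\xi|<5\},\qquad X:=\int_\Omega W(\nabla y,w)\,dx+\haus(J_y)-I_0 .
\]
We show that $X\ge0$ and that
\begin{equation}\label{eq:claim}
\cS(y)+2\haus(\Jm)\ge2A_0-C_0X,
\end{equation}
where $C_0$, like all constants in this proof, depends only on $N$ and $p$.

\textbf{Step 1 (Radial fibers).} For $\omega\in\mathbb S^{N-1}$, consider the following integrals along the segment $\{r\omega:3<r<5\}$:
\begin{gather*}
e(\omega):=\int_3^5W_0(\nabla y,w)\,r^{N-1}dr,\qquad b(\omega):=\int_3^5(r^{N-1}-4^{N-1})(w-z_*)\,dr,\\
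s(\omega):=\int_3^5(w-z_*)\,dr,\qquad m(\omega):=\int_3^5|w-z_*|\,dr .
\end{gather*}
The integrand of $b$ is nonnegative and is at least $c|r-4|\,|w-z_*|$. Hence $m^2\le Cb$.

Let $\Theta$ be the set of directions whose segment meets $J_y$. Then $\haus(\Theta)\le3^{1-N}\haus(J_y)$. For a.e.\ $\omega\notin\Theta$, the map $r\mapsto y(r\omega)$ is absolutely continuous and joins $2\omega$ to $5\omega$. Its speed is at most $w+W_0$, while $\int_3^5z_*\,dr=3$. It follows that $s\ge-3^{1-N}e$ off $\Theta$. On $\Theta$ we have $s\ge-1$. By the choice of $c_N$,
\begin{equation}\label{eq:X}
X=\int_{\mathbb S^{N-1}}\big(e+c_Nb+c_N4^{N-1}s\big)d\omega+\haus(J_y)\ge\int_{\mathbb S^{N-1}}\Big(\frac e2+c_Nb\Big)d\omega+\frac12\haus(J_y).
\end{equation}
In particular $X\ge0$. The same bounds on $s$ give
\[
|\{w=1\}|=|G_1|-\int_{\mathbb S^{N-1}}(b+4^{N-1}s)\,d\omega\le|G_1|+CX .
\]
By \eqref{eq:cov} and \eqref{eq:W0}, we conclude that
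\begin{equation}\label{eq:vol}
|E_1|\le|G_1|+CX .
\end{equation}

\textbf{Step 2 (Position of the phases).} Let $\theta:=\min\{1,m+e\}$ off $\Theta$ and $\theta:=1$ on $\Theta$. Integrating the bound on the speed from either end of a segment, and using \eqref{eq:X}, we find
\begin{equation}\label{eq:theta}
\min\big\{1,\big||y(r\omega)|-f(r)\big|\big\}\le\theta(\omega),\qquad\int_{\mathbb S^{N-1}}\theta^2\,d\omega\le CX .
\end{equation}
Put $\ell(\xi):=\min\{1,||\xi|-4|\}$ and $\Delta:=\{x\in\Omega:w(x)\ne z_*(y(x))\}$. At a point $x=r\omega$ of $\Delta$, one of two cases occurs.
\begin{itemize}
\item If $w(x)\ne z_*(x)$, we use $\ell(y)\le2|r-4|+\theta$.
\item If $z_*(x)\ne z_*(y(x))$, then $4$ lies between $f(r)$ and $|y(x)|$. Hence $\ell(y)\le\theta$ and $|r-4|\le\theta$.
\end{itemize}
The integral of $\chi_\Delta\,\ell(y)$ along a segment is thus at most $Cb+\theta m+2\theta^2\le C(b+\theta^2)$. By \eqref{eq:cov} and \eqref{eq:W0},
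\begin{equation}\label{eq:wrong}
\int_{E\cap\{v\ne z_*\}}\ell\,d\xi\le CX .
\end{equation}

\textbf{Step 3 (Volume of the voids).} Extend $y$ by $d$ to $\R^N$. By \eqref{eq:W0} and \eqref{eq:X}, we have $|Dy|\le C\mathscr L^N+\nu$ for a measure $\nu$ on $\Omega$ of mass at most $CX$. The set $A$ where the maximal function of $\nu$ exceeds $1$ is bounded, and $|A|\le CX$.

By Lipschitz truncation \cite[Theorem 5.34]{AFP}, the map $y$ agrees a.e.\ outside $A$ with a $C$-Lipschitz map $\tilde y\colon\R^N\to\R^N$. This map is the identity outside a bounded set, so it is onto. As $d(\R^N\setminus\Omega)$ does not meet $G$, almost every point of $G$ lies in $E$ or in $\tilde y(A)$. Therefore
\begin{equation}\label{eq:void}
|G\setminus E|\le CX .
\end{equation}

\textbf{Step 4 (Calibration).} Let $\sigma(\xi):=\phi(|\xi|)\xi/|\xi|$, where $\phi\in C^\infty_c((\frac72,\frac92);[0,1])$ equals $1$ near $4$. Let $\varphi\in C^\infty_c(\Omega;[0,1])$ equal $1$ on $\Omega\setminus\Omega_D$. Let $\varsigma\in C^\infty_c(\R;[-1,1])$ satisfy $\varsigma(2)=1$ and $\varsigma(1)=-1$. Proposition~\ref{prop:rep}(iii) with $\eta=\varphi(x)\varsigma(z)\sigma(\xi)$ gives
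\[
\cS(y)+2\haus(\Jm)\ge\int_\Omega\varsigma(w)\big[\varphi\,\dv\sigma(y)\det\nabla y+\sigma(y)\cdot(\cof\nabla y)D\varphi\big]dx .
\]
If $x\in\Omega_D$ and $y(x)\in\operatorname{supp}\sigma$, then $\theta(x/|x|)\ge1/4$. By \eqref{eq:theta}, such points form a set of measure at most $CX$. By \eqref{eq:W0}, we may thus replace $\varphi$ by $1$ at the cost of an error $CX$. Using $\int_G\dv\sigma\,d\xi=0$ and \eqref{eq:void}, we obtain
\begin{equation}\label{eq:test}
\cS(y)+2\haus(\Jm)\ge\int_{E_2}\dv\sigma\,d\xi-\int_{E_1}\dv\sigma\,d\xi-CX\ge-2\int_{E_1}\dv\sigma\,d\xi-CX .
\end{equation}
Write $\dv\sigma=\kappa+\psi$ with $\kappa:=(N-1)/4$. Then $|\psi|\le C\ell$, and $\psi<0$ for $|\xi|\ge5$. Since $\int_{G_1}\dv\sigma\,d\xi=-A_0$, we have
\[
\int_{E_1}\dv\sigma\,d\xi+A_0=\kappa\big(|E_1|-|G_1|\big)+\int_{E_1\setminus G_1}\psi\,d\xi-\int_{G_1\setminus E_1}\psi\,d\xi .
\]
Up to null sets, $E_1\setminus G_1\subset\{v\ne z_*\}\cup\{|\xi|\ge5\}$ and $G_1\setminus E_1\subset\{v\ne z_*\}\cup(G\setminus E)$. By \eqref{eq:vol}, \eqref{eq:wrong}, and \eqref{eq:void}, the right-hand side is at most $CX$. Together with \eqref{eq:test}, this proves \eqref{eq:claim}.

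\textbf{Step 5 (Conclusion).} By \eqref{eq:claim},
\[
\cF_{2\lambda_1}(y,v)\ge I_0+2\lambda_1A_0+(1-C_0\lambda_1)X .
\]
For $\lambda_1<1/C_0$, the state $(d,z_*)$ is therefore a minimizer, and every minimizer has $X=0$. In that case \eqref{eq:X} shows that $w=z_*$ and $W_0(\nabla y,w)=0$ a.e., and that $J_y$ is null. Almost every curve $r\mapsto y(r\omega)$ then joins $2\omega$ to $5\omega$ with speed at most $z_*$. As $\int_3^5z_*\,dr=3$, this forces $y=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
For $t>0$, replace $y$, $d$, $v$, $W(F,z)$, and $g$ by $ty$, $td$, $v(\cdot/t)$, $W(F/t,z)$, and $g(\cdot/t)$. This multiplies $\cS$ and $\haus(\Jm)$ by $t^{N-1}$ and leaves the other terms unchanged, since $\nabla v=0$. We may therefore assume that $\lambda_1$ is as small as Lemma~\ref{lem:cal} requires.

It suffices to prove that the infimum of $\cF_{\lambda_3}$ is at most $I_0+2\lambda_1A_0$. Indeed, a minimizer of $\cF_{\lambda_3}$ would then minimize $\cF_{2\lambda_1}$ and so equal $(d,z_*)$, whose energy is $I_0+\lambda_3A_0>I_0+2\lambda_1A_0$.

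(i) For $p<N$, the bound follows from Theorem~\ref{thm:rel} and the inclusion $\Acav\subset\Asob$.

(ii) For general $p$ we use small cracks. Write $x=(x',x_N)$, fix $0<\delta<1/2$, and let
\[
K_1:=\{|x'|_\infty+|x_N|\le1\},\qquad K_0:=\{|x'|_\infty+|x_N|/\delta\le1\}.
\]
Let $\Phi$ be the map of Lemma~\ref{lem:radial} with $\vartheta=\delta/2$. Here $1/a(\omega)=1+(\delta^{-1}-1)|\omega_N|$. Hence $|D\Phi|\le C_\delta$ and $c|x_N|\le\det D\Phi\le C$ a.e.\ in $K_1$.

For $h=1/k$ with an integer $k\ge2$, divide the faces of $[-1,1]^N$ into $(N-1)$-cubes of side $2h$. Let $\iota_j$ be similarities of $[-1,1]^{N-1}$ onto these cubes, and put
\[
\Psi_j(x):=(4+hx_N)\,\frac{\iota_j(x')}{|\iota_j(x')|},\qquad x\in K_1 .
\]
The maps $\Psi_j/h$ are uniformly bi-Lipschitz. The cells $\Psi_j(K_1)$ have disjoint interiors and avoid $\Omega_D$. Their midsections $\Psi_j(K_1\cap\{x_N=0\})$ tile the sphere $\{|x|=4\}$.

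Define $y:=d\circ\Psi_j\circ\Phi\circ\Psi_j^{-1}$ in each cell and $y:=d$ elsewhere. Then $y\in SBV^p\cap\cY(\Omega)$ and $|y|\le5$. It jumps only on the boundaries of the cores $\Psi_j(\vartheta K_1)$, so $\haus(J_y)\le C\delta^{N-1}$. Let $v:=1$ on the images of the cores and $v:=z_*$ on the rest of $E$.

The sphere $\{|\xi|=4\}$ is covered by the sets $d\Psi_j(K_0)$, whose interiors contain no material other than the cores. So $U$ is locally Lipschitz outside the compact set
\[
\Sigma:=\bigcup_jd\Psi_j\big(\partial K_0\cup\partial(\vartheta K_1)\big).
\]
Each set $d\Psi_j(\partial K_0)$ consists of two radial graphs over the corresponding tile, with height $4+O(\delta)$ and slope $O(\delta)$. Hence $\haus(\Sigma)\le2A_0+C\delta$. As $U$ is bounded and $\nabla U\in L^1$, we get $U\in SBV$ with $J_U\subset\Sigma$ up to a null set \cite[Proposition 4.4]{AFP}. At $\haus$-a.e.\ point of $\Sigma$, one side is void. By Proposition~\ref{prop:rep}, $(y,v)\in\Afrac$ satisfies $\haus(\Jm)=0$ and $\cS(y)\le2A_0+C\delta$.

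Finally, $\log|x_N|$ is integrable on $K_1$. The elastic energy of each cell is thus at most $C_\delta h^N$, and there are $Ch^{1-N}$ cells. We arrive at
\[
\cF_{\lambda_3}(y,v)\le I_0+2\lambda_1A_0+C\delta+C_\delta h ,
\]
and we let first $h\to0$ and then $\delta\to0$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Nematic elastomers and phase transitions}
The densities of \cite[Subsections 5.1 and 5.2]{BFM} satisfy (W1)--(W3), and $Z$ is a sphere or a simplex. For $\lambda_3\le2\lambda_1$, Theorem~\ref{thm:ex} gives minimizers in all three classes. The additional multi-well term of the phase-transition model passes to the limit by Theorem~\ref{thm:lsc}(ii). In particular, a fractured nematic elastomer has equilibria when only the material jumps of the director are penalized.

Suppose that the nematic density also satisfies (W4) and that $N-1<p<N$. For $\lambda_3>2\lambda_1$, Theorem~\ref{thm:rel} then shows that no minimizer in $\Acav$ has a material jump set of positive measure.

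\subsection{Magnetoelasticity}
Here $Z=\R^N\setminus\{0\}$, the magnetization obeys the constraint $|v\circ y|\det\nabla y=1$, and the energy includes the stray field. Under the assumptions of \cite[Proposition 5.7]{BFM}, its proof derives an $L^2$-bound for the magnetizations from the constraint. It then passes to the limit in the constraint and in the stray-field energy, using only the convergences in Theorem~\ref{thm:lsc}(i)--(iii). Hence $\cF_{\lambda_3}$ plus the stray-field energy has minimizers under this constraint, in all three classes, for $0<\lambda_3\le2\lambda_1$.

\section*{Appendix: radial maps}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The following maps are variants of the classical volume-preserving cavitation map. Let $K_0\subset K_1\subset\R^N$ be compact convex sets with $0$ in the interior of $K_0$. Define $a\colon\partial K_1\to(0,1]$ by $a(\omega)\omega\in\partial K_0$, and let $0\le\vartheta<\min a$. For $\omega\in\partial K_1$ and $\vartheta<t\le1$, set
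\[
\Phi(t\omega):=R(t,\omega)\,\omega,\qquad R(t,\omega)^N:=a(\omega)^N+\big(1-a(\omega)^N\big)\frac{t^N-\vartheta^N}{1-\vartheta^N}.
\]
On $\vartheta K_1$ and outside $K_1$, let $\Phi$ be the identity.

\begin{lemma}[Opening a convex cavity]\label{lem:radial}
\begin{enumerate}[(i)]
\item The map $\Phi$ fixes $\partial K_1$. It is a locally bi-Lipschitz bijection from $\{t\omega:\vartheta<t\le1,\ a(\omega)<1\}$ onto $K_1\setminus K_0$. Almost everywhere in $K_1\setminus\vartheta K_1$,
\[
|D\Phi(t\omega)|\le\frac Ct,\qquad\det D\Phi(t\omega)=\frac{1-a(\omega)^N}{1-\vartheta^N}.
\]
\item If $\vartheta=0$ and $K_0$ lies in the interior of $K_1$, there are bi-Lipschitz homeomorphisms $\Phi^k$ of $\R^N$ that equal $\Phi$ outside $\frac1kK_1$ and satisfy $|D\Phi^k(t\omega)|\le C/t$ for $0<t\le1$.
\end{enumerate}
The constant $C$ is independent of $k$ and is unchanged when $K_0$ and $K_1$ are rotated or dilated together.
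\end{lemma}

\begin{proof}
The function $a$ is Lipschitz and $R\ge\min a>0$, so $R$ is Lipschitz in $(t,\omega)$. This gives the bound on $D\Phi$. Where $a(\omega)<1$, the derivative $\partial_tR$ is locally bounded away from zero, and $R$ increases from $a(\omega)$ to $1$. This gives the mapping property.

For a map of the form $x\mapsto\phi(x)x$, the Jacobian is $\phi^{N-1}(\phi+x\cdot D\phi)$. With $\phi=R/t$ it equals $(R/t)^{N-1}\partial_tR$, which is the stated expression. For (ii), put $\Phi^k(t\omega):=ktR(1/k,\omega)\,\omega$ for $t\le1/k$.
\end{proof}

\end{document}
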